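\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\Sh}{\mathcal S}
\newcommand{\bal}{\mathfrak b}
\newcommand{\inner}[2]{\langle #1,#2\rangle}

\title{Analogues of Infinite Blaschke Products as Inner Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felder and Le proved that an inner function which is a finite linear combination of reproducing kernels is a Shapiro--Shields function. We treat arbitrary zero sets in a class of Bergman spaces that contains $A^2_\alpha$ for every $\alpha>-1$. An inner function in the closed span of the kernels is the Shapiro--Shields function of its nodes as soon as it vanishes on them, and we characterize the zero sets for which it always does. The main step is to show that an invariant subspace of index one which contains a nonzero zero-based subspace is zero-based. For radial weights, this holds if and only if the weight is doubling. We also show that the closed span of the Bergman kernels over a zero set can contain an inner function that is not the Shapiro--Shields function of any set.
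\end{abstract}

\maketitle

\section{Introduction and Background}

Let $b$ be a Blaschke product on the unit disk $\D$ whose zeros $a_1,a_2,\ldots$ are simple and nonzero. In the Hardy space $H^2$, the closed span of the constants and the Szeg\H{o} kernels $1/(1-\bar a_jz)$ is $H^2\ominus zbH^2$. An inner function is orthogonal to $zbH^2$ exactly when it divides $b$. So the inner functions in this span are the subproducts of $b$, whether $b$ is finite or infinite.

Felder and Le \cite[Theorem 4.5]{FL} extended the finite half of this observation to reproducing kernel Hilbert spaces with bounded shift and dense polynomials. They showed that an inner function which is a finite linear combination of kernels and their derivatives is a multiple of a Shapiro--Shields function, the analogue of a Blaschke product in such a space. Their proof has two steps. First, the function must vanish at its \emph{nodes}, the points whose kernels occur in the combination. Second, this vanishing determines the function. Both steps use finiteness, and Le \cite{Le} had already pointed to convergence as an obstacle to infinite sums.

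The purpose of this paper is to remove the finiteness assumption in weighted Bergman spaces. We allow any zero set and any inner function in the closed span of its kernels, with no convergent expansion assumed. Our spaces are those of the \emph{regular} measures of Section \ref{S:regular}, which include all radial doubling weights. We prove the following.
\begin{enumerate}[(1)]
\item The second step of Felder and Le remains valid for every zero set (Theorem \ref{T:main}(1)). This comes from a theorem on invariant subspaces (Theorem \ref{T:synthesis}), which has no hypothesis on the zero set.
\item Their full conclusion holds for a zero set $Z$ if and only if an explicit function $\kappa_Z$ is nontangentially bounded below on a set of positive measure (Theorem \ref{T:main}(2)). For radial doubling weights, this covers every $Z$ that does not cluster on the whole circle.
\item The range of weights is optimal: for a radial weight, the statements in (1) hold if and only if the weight is doubling (Theorem \ref{T:radial}).
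\item Some condition on $Z$ is needed even for the weakest form of the conclusion. In the unweighted Bergman space, the closed span can contain an inner function that is not the Shapiro--Shields function of any set (Theorem \ref{T:singular}).
\end{enumerate}

In what follows, $\mu$ is a finite positive Borel measure on $\D$, and $\h=A^2(\mu)$ is the space of analytic functions on $\D$ that lie in $L^2(\mu)$. We always assume that $\sup_K|f|\le C_K\|f\|$ for each compact $K\subset\D$. Thus $\h$ is a Hilbert space, and there are kernels $k_\lambda^{(\ell)}$ with $\inner{f}{k_\lambda^{(\ell)}}=f^{(\ell)}(\lambda)$. We use the following notation.
\begin{enumerate}[(a)]
\item An \emph{invariant subspace} is a closed subspace $M$ with $zM\subset M$. The one generated by $f$ is $[f]$, and $\Pi_M$ is the orthogonal projection onto $M$.
\item For a multiset $Z$ in $\D$, the multiplicity of $a$ is $m_Z(a)$. Inclusions, sums and differences of multisets refer to multiplicities.
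\item $Z(f)$ is the multiset of zeros of $f$, and $Z(M)$ is the multiset of common zeros of $M$.
\item $I_Z$ is the space of $f\in\h$ that vanish on $Z$, counting multiplicity. If $I_Z\ne\{0\}$, then $Z$ is a \emph{zero set} and $I_Z$ is \emph{zero-based}.
\item $\nu$ is normalized arc length on the unit circle $\T$.
\end{enumerate}

The main examples are \emph{radial}: $\mu$ is rotation invariant and $\mu\{|z|>r\}>0$ for all $r<1$. Then $\h$ is the weighted Hardy space with weights $w_n=\|z^n\|^2$. These are log-convex and decrease to zero, and $w_{n+1}/w_n\to1$. We call $\mu$ \emph{doubling} if $\sup_n w_n/w_{2n}<\infty$. The measure $(1-|z|^2)^\alpha dA$ of the standard space $A^2_\alpha$ is doubling for every $\alpha>-1$, while $e^{-1/(1-|z|)}dA$ is not.

\section{Inner Functions}

As in \cite{CMR,FL}, a nonzero $B\in\h$ is \emph{inner} if $\inner{z^nB}{B}=0$ for all $n\ge1$. Every nonzero element of $M\ominus zM$, with $M$ invariant, is inner.

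If $f\in\h$ and $f(\lambda)=0$, then $f/(z-\lambda)\in\h$. The maximum principle on a small disk about $\lambda$ also gives $\|f\|\le C_\lambda\|(z-\lambda)f\|$, with $C_\lambda$ locally bounded. Hence, for a zero set $Z$, we have $Z(I_Z)=Z$ and $zI_Z=I_{Z+\{0\}}$.

\begin{definition}[Shapiro--Shields function]
Let $Z$ be a zero set and let $d=m_Z(0)$. We put
\[
\Sh_Z=\Pi_{I_Z}k_0^{(d)},\qquad \K_Z=(zI_Z)^\perp .
\]
\end{definition}

The space $\K_Z$ is the closed span of $k_0^{(d)}$ and the kernels $k_a^{(\ell)}$ with $\ell<m_Z(a)$. The function $\Sh_Z$ spans $I_Z\ominus zI_Z$, has a zero of order exactly $d$ at the origin, and maximizes $|f^{(d)}(0)|/\|f\|$ over $I_Z$. For finite $Z$ it is a multiple of the Gram determinant used in \cite{SS,BFKSS,FL}, and for infinite $Z$ it is a limit of such functions \cite{SS,CMR}. If $Y\subset Z$, then $\Sh_Y$ is an inner function in $\K_Z$. Our question is whether there are any others.

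\begin{lemma}\label{L:enlarge}
If $B\neq0$ is a multiple of $\Sh_Y$ and $Y\subset Y'\subset Z(B)$, then $B$ is a multiple of $\Sh_{Y'}$.
\end{lemma}

\begin{proof}
We have $B\in I_{Y'}$, and $B$ is orthogonal to $zI_Y\supset zI_{Y'}$.
\end{proof}

\begin{definition}[Nodes]
Let $B\in\K_Z$. The multiset $N_Z(B)$ of \emph{nodes} of $B$ contains $a$ with multiplicity $m_Z(a)-j$, where $j\le m_Z(a)$ is the largest integer with $B\in\K_{Z-j\{a\}}$.
\end{definition}

If $Y\subset Z$ and $B\in\K_Y$, then $N_Z(B)\subset Y$. If $Z$ consists of distinct nonzero points and $B$ is a convergent series $c_0k_0+\sum_{a\in Z}c_ak_a$, then $N_Z(B)=\{a:c_a\ne0\}$.

The \emph{index} of an invariant subspace $M$ is $\dim(M\ominus zM)$. Two bodies of work on the index lie closest to ours. Hedenmalm, Jakobsson and Shimorin \cite{HJS1,HJS2} obtained Theorem \ref{T:synthesis} for the unweighted Bergman space from their biharmonic maximum principle for logarithmically subharmonic weights. That route goes through contractive divisors, which are lost in $A^2_\alpha$ when $\alpha>1$ \cite{HZ}. Our proof uses no contractive divisors. Aleman, Richter and Sundberg \cite{ARS02,ARS07} determined when an invariant subspace lies inside one of higher index. The regularity condition below, the function $\kappa_Z$, the use of nontangential limits, and the equivalence of (c) and (d) in Theorem \ref{T:main} come from their work.

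Theorem \ref{T:synthesis} is a form of spectral synthesis with prescribed kernels. The corresponding property can fail for systems of exponentials \cite{BBB}. It differs from the weak approximate spectral synthesis of Shimorin \cite{Shim}, in which the kernels may move. Lin, Lu and Zu \cite{LLZ} recently proved the latter for all radial weights, whereas our property turns out to stop at the doubling ones.

\subsection{Subspaces of Index One}
For $f,g\in\h$ and $\lambda\in\D$, put
\begin{equation}\label{E:Delta}
\Delta_\lambda(f,g)=\frac{f(\lambda)g-g(\lambda)f}{z-\lambda}
=f(\lambda)\frac{g-g(\lambda)}{z-\lambda}-g(\lambda)\frac{f-f(\lambda)}{z-\lambda}.
\end{equation}
The two difference quotients on the right are analytic $\h$-valued functions of $\lambda$, since they are locally bounded in norm and analytic when paired with kernels. A direct computation gives
\begin{equation}\label{E:three}
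f_1(\lambda)\Delta_\lambda(f_2,f_3)+f_2(\lambda)\Delta_\lambda(f_3,f_1)+f_3(\lambda)\Delta_\lambda(f_1,f_2)=0 .
\end{equation}
The next lemma is standard \cite{Richter}.

\begin{lemma}\label{L:index}
A nonzero invariant subspace $M$ has index one if and only if $\Delta_\lambda(f,g)\in M$ for all $f,g\in M$ and $\lambda\in\D$.
\end{lemma}

\begin{proof}
Multiplication by $z-\lambda$ is bounded below on $M$, so $\dim M/(z-\lambda)M$ does not depend on $\lambda\in\D$, by the stability of the semi-Fredholm index. For $\lambda\notin Z(M)$, this dimension is one exactly when $(z-\lambda)M=\{f\in M:f(\lambda)=0\}$. The latter space consists of the functions $f(\lambda)g-g(\lambda)f$ with $f,g\in M$. The remaining $\lambda$ follow by continuity.
\end{proof}

In particular, zero-based subspaces have index one, and so does the closure of a directed union of them.

\section{Regular Measures}\label{S:regular}

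\begin{definition}[Regular measure]
We call $\mu$ \emph{regular} if there is $c>0$ such that
\begin{equation}\label{E:regular}
\Big\|\frac{z-\lambda}{1-\bar\lambda z}\,f\Big\|\ge c\|f\|\qquad(f\in\h,\ \lambda\in\D).
\end{equation}
\end{definition}

No symmetry is required, and we will not need the polynomials to be dense.

\begin{lemma}\label{L:doubling}
Every radial doubling measure is regular.
\end{lemma}

\begin{proof}
There is $\beta>0$ with $w_N\le C(1+n/N)^\beta w_n$ for all $n\ge0$ and $N\ge1$. Suppose that $\ell=1-|\lambda|\le1/4$. Let $N=\lceil1/\ell\rceil$, and let $U$ be the disk $|z-\lambda|<\delta\ell$, where $\delta\le1/2$. For $z\in U$,
\[
\|k_z\|^2=\sum_n\frac{|z|^{2n}}{w_n}\le\frac{C}{w_N}\sum_n(1+n\ell)^\beta e^{-n\ell}\le\frac{C'}{\ell w_N}.
\]
Also $\mu(U)\le C\delta\ell\,\mu\{|z|>1-2\ell\}\le C'\delta\ell w_N$. So $\int_U|f|^2d\mu\le\|f\|^2/2$ for a small $\delta$ independent of $\lambda$. Off $U$, the Blaschke factor has modulus at least $\delta/3$, and \eqref{E:regular} follows. If $|\lambda|<3/4$, the factor has modulus at least $1/16$ on $\{|z|>7/8\}$. This region carries a fixed proportion of $\|f\|^2$, because integral means increase.
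\end{proof}

For $f\in\h$ and $\lambda\in\D$, put
\[
u_f(\lambda)=(1-|\lambda|^2)^{1/2}\Big\|\frac{f}{1-\bar\lambda z}\Big\|,\qquad
G_f(\lambda)=\Big(1+\int\frac{1+\lambda\bar z}{1-\lambda\bar z}\,|f(z)|^2d\mu(z)\Big)^{1/2},
\]
with the principal branch of the root. Part (b) below goes back to Kriete and Trent \cite{KT}.

\begin{lemma}\label{L:u}
\begin{enumerate}[(a)]
\item We have $G_f\in H^1$ and $|G_f|\ge\max\{1,u_f\}$. If $\|f\|\le1$, then $\|G_f\|_{H^1}\le2$.
\item The function $u_f$ has nontangential limit zero almost everywhere on $\T$.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel in $G_f$ has real part $(1-|\lambda z|^2)/|1-\bar\lambda z|^2$, so $\operatorname{Re}G_f^2\ge1+u_f^2$. Hence $|G_f|\le\sqrt2\operatorname{Re}G_f$. Since $G_f(0)^2=1+\|f\|^2$, part (a) follows.

For (b), fix $r<1$. The part of $u_f^2$ that comes from $\{|z|\le r\}$ tends to zero as $|\lambda|\to1$. The rest is at most a nonnegative harmonic function whose value at the origin is $\int_{|z|>r}|f|^2d\mu$. By Fatou's theorem, the nontangential upper limit of $u_f^2$ has integral at most this quantity. Let $r\to1$.
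\end{proof}

All our positive results rest on the following estimate.

\begin{proposition}\label{P:Phi}
Let $\mu$ be regular, let $M$ be an invariant subspace of index one, and let $h\perp M$ and $g\in\h$. There is a meromorphic function $\Phi$ on $\D$ such that
\[
\inner{\Delta_\lambda(f,g)}{h}=\Phi(\lambda)f(\lambda)\qquad\text{for all }f\in M.
\]
It is analytic if $g$ vanishes on $Z(M)$. Moreover, with $E(\lambda)=-\sum_{n\ge0}\inner{z^ng}{h}\bar\lambda^{n+1}$,
\begin{equation}\label{E:key}
|\Phi-E|\,|f|\le c^{-1}u_h\big(u_g|f|+u_f|g|\big)\qquad\text{for all }f\in M.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{E:three} and Lemma \ref{L:index}, the quotient $\inner{\Delta_\lambda(f,g)}{h}/f(\lambda)$ is the same for all nonzero $f\in M$. If $g$ vanishes on $Z(M)$ and $a\in\D$, choose $f\in M$ of least order at $a$. Then $g/f$ is analytic near $a$, and by \eqref{E:Delta} so is $\Phi$.

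Write $\Delta_\lambda=\Delta_\lambda(f,g)$. Since $1-\bar\lambda z=-\bar\lambda(z-\lambda)+1-|\lambda|^2$, we have
\[
\Delta_\lambda=-\bar\lambda\,\frac{f(\lambda)g-g(\lambda)f}{1-\bar\lambda z}+(1-|\lambda|^2)\frac{\Delta_\lambda}{1-\bar\lambda z}.
\]
Pair this with $h$. As $f/(1-\bar\lambda z)\in M$, the first term gives $f(\lambda)E(\lambda)$. By the Cauchy--Schwarz inequality in $L^2(\mu)$, the second contributes at most $(1-|\lambda|^2)^{1/2}\|\Delta_\lambda\|\,u_h(\lambda)$. Finally, \eqref{E:regular} gives
\[
c\|\Delta_\lambda\|\le\Big\|\frac{f(\lambda)g-g(\lambda)f}{1-\bar\lambda z}\Big\|
\le\frac{|f(\lambda)|u_g(\lambda)+|g(\lambda)|u_f(\lambda)}{(1-|\lambda|^2)^{1/2}}.\qedhere
\]
\end{proof}

\section{Analogues of Infinite Blaschke Products}

We use two classical facts. A function in the Smirnov class $N^+$ with boundary values in $L^2$ belongs to $H^2$ \cite{Duren}. By the Lusin--Privalov theorem \cite{CL}, a meromorphic function on $\D$ with nontangential limit zero on a set of positive measure vanishes identically.

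\subsection{Shift Invariant Subspaces}

\begin{theorem}\label{T:synthesis}
Let $\mu$ be regular and let $Z$ be a zero set. Every invariant subspace $M$ of index one that contains $I_Z$ is zero-based.
\end{theorem}

The idea is that multiplying by an analytic function cannot destroy zeros. Estimate \eqref{E:key} therefore makes $\Phi$ a multiplier of $I_Z$, up to outer factors. Iterating this places $\Phi$ in $N^+$.

\begin{proof}
Let $Y=Z(M)$ and fix $h\perp M$. We must show that $\inner{g}{h}=0$ for all $g\in I_Y$.

\emph{Step 1: a reduction.} Given $g\in I_Y$, put
\[
\beta(\zeta)=\int\frac{1-|z|^2}{|\zeta-z|^2}\,g(z)\overline{h(z)}\,d\mu(z)\qquad(\zeta\in\T).
\]
By Fubini's theorem, $\beta\in L^1(\T)$ and $\inner{\psi g}{h}=\int\psi\beta\,d\nu$ for $\psi\in H^\infty$. Let $\psi_j$ be outer, with $\psi_j(0)>0$ and boundary modulus $\min\{1,j/|\beta|\}$. Then $\psi_j\to1$ boundedly and pointwise in $\D$, so $\psi_jg\to g$ in $I_Y$. The numbers $\inner{z^n\psi_jg}{h}$ are Fourier coefficients of the bounded function $\psi_j\beta$. We may therefore assume that $\sum_n|\inner{z^ng}{h}|^2<\infty$ and $\|g\|=1$. In Proposition \ref{P:Phi}, the function $\Phi$ is now analytic and $\overline E\in zH^2$.

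\emph{Step 2: $\Phi\in N^+$.} Let $O_0$ be outer with boundary modulus $1+|E|$, so that $|O_0|\ge\max\{1,|E|\}$ in $\D$. Put $O=(1+c^{-1})O_0G_gG_h$, a zero-free function in $N^+$, and let $\Psi=\Phi/O$. By \eqref{E:key} and Lemma \ref{L:u},
\[
|\Psi f|\le|f|+u_f|g|\le|G_f|\,(|f|+|g|)\qquad(f\in M).
\]
Choose a nonzero $f_0\in I_Z$ with $\|f_0\|\le1$, and define
\[
f_{n+1}=\frac{\Psi f_n}{2G_{f_n}}.
\]
If $f_n$ lies in the unit ball of $I_Z$, then $f_{n+1}$ is analytic, vanishes on $Z$, and satisfies $|f_{n+1}|\le(|f_n|+|g|)/2$. So $f_{n+1}$ also lies in the unit ball of $I_Z$, and in particular in $M$. It follows that
\[
|\Psi(\lambda)|^n|f_0(\lambda)|\le2^n\|k_\lambda\|\prod_{j<n}|G_{f_j}(\lambda)|.
\]
Take $n$th roots and use the inequality between the geometric and arithmetic means. Off the zeros of $f_0$, this gives
\[
|\Psi|\le2\liminf_{n\to\infty}\frac1n\sum_{j<n}|G_{f_j}|.
\]
By Fatou's lemma and Lemma \ref{L:u}(a), the mean of $|\Psi|$ on each circle $|\lambda|=r$ is at most $4$. Thus $\Psi\in H^1$ and $\Phi=O\Psi\in N^+$.

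\emph{Step 3: boundary values.} Both $\Phi$ and $E$ have nontangential limits almost everywhere. By \eqref{E:key},
\[
\big(|\Phi-E|-c^{-1}u_hu_g\big)|f_0|\le c^{-1}u_hu_{f_0}|g|.
\]
By Lemma \ref{L:u}(b), the meromorphic function $f_0/g$ therefore has nontangential limit zero at almost every point where the limits of $\Phi$ and $E$ differ. Since $f_0\ne0$, these points form a null set. Hence $\Phi$ has boundary values in $L^2$, and $\Phi\in H^2$. But these are the boundary values of $E$, which has only strictly negative frequencies. So $E=0$, and in particular $\inner{g}{h}=0$.
\end{proof}

\begin{corollary}\label{C:nodes}
Let $\mu$ be regular and let $Z$ be a zero set. Every $B\in\K_Z$ belongs to $\K_{N_Z(B)}$.
\end{corollary}

\begin{proof}
Let $F\subset Z-N_Z(B)$ be finite and nonempty. For each distinct $a\in F$, put $p_a=\prod_{a'\ne a}(z-a')^{m_F(a')}$. These polynomials have no common zero, so $\sum q_ap_a=1$ for some polynomials $q_a$. If $f\in I_{Z-F}$, then $q_ap_af\in I_{Z-m_F(a)\{a\}}$, so $B\perp zq_ap_af$ by the definition of nodes. Summing gives $B\perp zI_{Z-F}$. Thus $B\perp zM$, where $M$ is the closure of the union of $I_Z$ and all these $I_{Z-F}$. This subspace has index one, and $Z(M)=N_Z(B)$. By Theorem \ref{T:synthesis}, $M=I_{N_Z(B)}$.
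\end{proof}

In other words, the kernels over any zero set are hereditarily complete in their closed span.

\subsection{Inner Functions and Closed Spans of Kernels}
For a zero set $Z$, put
\[
\kappa_Z(\lambda)=\frac{\|\Pi_{I_Z}k_\lambda\|^2}{\|k_\lambda\|^2}.
\]
This is a limit of ratios of Gram determinants. In $H^2$ it would equal $|b(\lambda)|^2$, where $b$ is the Blaschke product of $Z$.

\begin{theorem}\label{T:main}
Let $\mu$ be regular and let $Z$ be a zero set.
\begin{enumerate}[(1)]
\item An inner function $B\in\K_Z$ is a multiple of $\Sh_Y$ for some $Y\subset Z$ if and only if it vanishes on $N_Z(B)$. In that case it is a multiple of $\Sh_{N_Z(B)}$.
\item The following are equivalent.
\begin{enumerate}[(a)]
\item Every inner function in $\K_Z$ is a multiple of $\Sh_Y$ for some $Y\subset Z$.
\item Every invariant subspace containing $I_Z$ is zero-based.
\item Every invariant subspace containing $I_Z$ has index one.
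\item There is a set of positive measure of points $\zeta\in\T$ such that $\kappa_Z$ has positive lower limit at $\zeta$ within every Stolz angle.
\end{enumerate}
\end{enumerate}
\end{theorem}

The equivalence of (c) and (d) is due to Aleman, Richter and Sundberg, but we include a proof. One direction uses the following theorem of Bercovici \cite{Ber} and Chevreau \cite{Che}. \emph{Let $T$ be a completely nonunitary contraction on a separable Hilbert space with $\|\psi(T)\|=\|\psi\|_\infty$ for all $\psi\in H^\infty$. Then every weak-$*$ continuous functional on $H^\infty$ has the form $\psi\mapsto\inner{\psi(T)x}{y}$.}

\begin{proof}
(1) If $B$ is a multiple of $\Sh_Y$ with $Y\subset Z$, then $N_Z(B)\subset Y\subset Z(B)$. Conversely, if $B$ vanishes on $N=N_Z(B)$, then $B\in I_N\ominus zI_N$ by Corollary \ref{C:nodes}.

(2) The implication (c)$\Rightarrow$(b) is Theorem \ref{T:synthesis}.

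(b)$\Rightarrow$(a). Let $B\in\K_Z$ be inner, and let $M$ be the closure of $[B]+I_Z$. Then $B\in M\ominus zM$, and $M=I_Y$ with $Y=Z(M)\subset Z$.

(a)$\Rightarrow$(c). Suppose that $M\supset I_Z$ and that $M\ominus zM$ contains a two-dimensional space $W$. The nonzero elements of $W$ are inner functions in $\K_Z$. For each $a\in Z$, all elements of $W$ outside one line have the same order at $a$. As $Z$ is countable, there are linearly independent $B_1,B_2\in W$ with equal orders at every point of $Z$. Let $Y'$ be the largest submultiset of $Z$ on which they vanish. By (a) and Lemma \ref{L:enlarge}, both are multiples of $\Sh_{Y'}$, a contradiction.

(d)$\Rightarrow$(c). Let $M\supset I_Z$, $g\in M$ and $h\perp M$. Apply Proposition \ref{P:Phi} to the subspace $I_Z$, and note that $E=0$. For $\lambda\notin Z$, let $f$ be the normalization of $\Pi_{I_Z}k_\lambda$. Then
\[
|f(\lambda)|=\kappa_Z(\lambda)^{1/2}\|k_\lambda\|,\qquad
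u_f(\lambda)\le\frac{(1-|\lambda|^2)^{1/2}}{1-|\lambda|},\qquad
|g(\lambda)|\le(1-|\lambda|^2)^{1/2}u_g(\lambda)\|k_\lambda\|,
\]
where the last bound comes from evaluating $g/(1-\bar\lambda z)$ at $\lambda$. So \eqref{E:key} gives $|\Phi|\le3c^{-1}u_gu_h\kappa_Z^{-1/2}$. By (d), Lemma \ref{L:u}(b) and the Lusin--Privalov theorem, $\Phi=0$. Thus
\begin{equation}\label{E:Phi0}
\Delta_\lambda(f,g)\in M\qquad(f\in I_Z,\ g\in M,\ \lambda\in\D).
\end{equation}
By \eqref{E:three} and Lemma \ref{L:index}, $M$ has index one.

(c)$\Rightarrow$(d). Suppose that (d) fails. Let $T$ be the compression of the shift to $I_Z^\perp$. It is completely nonunitary, since $T^n\to0$ strongly. For $\psi\in H^\infty$, the operator $\psi(T)^*$ is the restriction of $M_\psi^*$, the adjoint of multiplication by $\psi$. Applying $M_\psi^*$ to the components of $k_\lambda$ in $I_Z^\perp$ and $I_Z$ gives
\[
|\psi(\lambda)|\le\|\psi(T)\|+\|\psi\|_\infty\kappa_Z(\lambda)^{1/2}.
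\]
Almost every point of $\T$ is the nontangential limit of a sequence along which $\kappa_Z\to0$. Hence $\|\psi(T)\|=\|\psi\|_\infty$.

Fix $\lambda\in\D\setminus Z$. By the theorem quoted above, there are $x,y\in I_Z^\perp$ with $\inner{\psi x}{y}=\psi(\lambda)$ for all $\psi\in H^\infty$. Let $M$ be the closure of $[x]+I_Z$. Then $y$ is orthogonal to $(z-\lambda)M$ and to $I_Z$, and $I_Z\not\subset(z-\lambda)M$. If $M$ had index one, these two spaces would span $M$. This contradicts $\inner{x}{y}=1$.
\end{proof}

\begin{remark}
Theorem \ref{T:synthesis} and conditions (b), (c), (d) are unaffected by passing to an equivalent Hilbert norm. The deductions about nodes and inner functions work in any such norm. So Theorem \ref{T:main} also holds in the Dirichlet-type spaces $\mathcal D_\alpha$, with weights $(n+1)^\alpha$, for all $\alpha<0$.
\end{remark}

\begin{corollary}\label{C:geometric}
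Let $\mu$ be radial and doubling, and let $Z$ be a zero set. The conditions of Theorem \ref{T:main}(2) hold if $Z$ satisfies the Blaschke condition, or if some point of $\T$ is not a cluster point of $Z$. They fail if almost every point of $\T$ is a nontangential cluster point of $Z$, and zero sets of this kind exist.
\end{corollary}

\begin{proof}
If $Z$ has a Blaschke product $b$, testing with $bk_\lambda\in I_Z$ gives $\kappa_Z\ge|b|^2$, so (d) holds.

Next, suppose that a disk $V$ centered on $\T$ misses $Z$. Let $M\supset I_Z$, $g\in M$ and $h\perp M$, and let $\Phi$ be as in the proof of (d)$\Rightarrow$(c). Choose finite linear combinations $h_n$ of the kernels over $Z$ with $h_n\to h$. The functional $\inner{\cdot}{h_n}$ makes sense for germs at finitely many points of $Z$, and $\Phi_n(\lambda)=\inner{g/(z-\lambda)}{h_n}$ is a rational function with poles in $Z$. For $|\lambda|>1$, we have $|\Phi_n(\lambda)|\le C/(|\lambda|-1)$ and $\Phi_n(\lambda)\to0$. Fix a nonzero $f\in I_Z$. For $\lambda\in\D$ with $f(\lambda)\ne0$,
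\[
\Phi_n(\lambda)=\frac{\inner{\Delta_\lambda(f,g)}{h_n}}{f(\lambda)}\longrightarrow\Phi(\lambda),
\qquad|\Phi_n(\lambda)|\le\frac{C\|k_\lambda\|}{(1-|\lambda|)|f(\lambda)|}.
\]
Doubling makes $\|k_\lambda\|$ grow at most like a power of $1/(1-|\lambda|)$, so $\log|f|$ is area integrable on $\D$. The subharmonic functions $\log|\Phi_n|$ thus have a common integrable majorant on $V$, and $\{\Phi_n\}$ is a normal family there. Any limit vanishes outside $\overline\D$, so $\Phi=0$. This gives \eqref{E:Phi0}, and hence (c).

Finally, $\kappa_Z=0$ on $Z$, so (d) fails if $Z$ clusters nontangentially almost everywhere. The zeros of $\prod_k(1-5z^{l_k})$ do so. This product converges in $\h$ if $l_k$ increases fast enough, because $\|z^l\|\to0$.
\end{proof}

\section{Rapidly Decreasing Weights}

We now show that the doubling condition cannot be relaxed.

\begin{theorem}\label{T:radial}
For a radial measure $\mu$, the following are equivalent.
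\begin{enumerate}[(i)]
\item $\mu$ is doubling.
\item $\mu$ is regular.
\item Every invariant subspace of index one that contains a zero-based subspace is zero-based.
\item For every zero set $Z$, each inner function $B\in\K_Z$ that vanishes on $N_Z(B)$ is a multiple of $\Sh_{N_Z(B)}$.
\end{enumerate}
\end{theorem}

We have seen that (i) implies (ii), and that (ii) implies (iii) and (iv). So assume that $\mu$ is not doubling. Put
\[
x_j=\log\frac{\|z^{j+1}\|}{\|z^j\|},\qquad\Omega(r)=\max_{j\ge0}\frac{r^j}{\|z^j\|}.
\]
The numbers $x_j$ are negative and nondecreasing with limit zero, and $\Omega(r)\to\infty$ as $r\to1$. Also,
\begin{equation}\label{E:means}
\int_\T|f(r\zeta)|^2d\nu(\zeta)\le\Omega(r)^2\|f\|^2\qquad(f\in\h).
\end{equation}
Let $n(m)$ be the least $n\ge1$ with $x_{m+n}-x_m\ge1/n$. Note that $n(m)|x_m|>1$, so $n(m)\to\infty$.

\begin{lemma}\label{L:box}
The sequence $n(m)|x_m|$ is unbounded. Moreover, if $n=n(m)\ge2$, then
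\begin{equation}\label{E:box}
\Omega(r)\le e^2\frac{r^j}{\|z^j\|}\qquad\text{for }m\le j\le m+n\text{ and }x_m\le\log r\le x_m+1/n.
\end{equation}
\end{lemma}

\begin{proof}
The sequence $\log(r^j/\|z^j\|)$ has increments $\log r-x_j$. These are nonnegative for $j<m$ and nonpositive for $j\ge m+n$. In between they have modulus at most $1/(n-1)$, by the minimality of $n$. This proves \eqref{E:box}.

Suppose that $n(m)|x_m|\le K$ for all $m$. Put $m_0=0$, $m_{i+1}=m_i+n(m_i)$ and $y_i=|x_{m_i}|$. Then $y_{i+1}\le(1-1/K)y_i$ and $m_{i+1}-m_i\le K/y_i$, so $m_{i+1}\le K^2/y_i$. Hence $j|x_j|\le K^2$ for all $j$, and $\log(w_j/w_{2j})\le2j|x_j|\le2K^2$. This contradicts our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:radial}]
We use lacunary products of the kind introduced by Horowitz \cite{Hor}. The symbol $\lesssim$ hides only absolute constants.

\emph{Step 1: the factors.} With $L_k=16^k$, we choose inductively polynomials
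\[
C_k=1-5z^{l_k},\quad D_k=1-a_kz^{m},\quad Q_k=1-(z/r_k)^{L_kN_k},\quad A_k=1-(z/r_k)^{N_k},
\]
and radii $R_k$, starting from $R_0=1/2$. Put
\[
P_k=\prod_{j\le k}D_jQ_j,\qquad F_k=P_k\prod_{j\le k}\frac{C_j}{A_j},\qquad p_k=\max_\T|P_{k-1}|,
\]
with $P_0=F_0=1$. Since $A_j$ divides $Q_j$, each $F_k$ is a polynomial.

At stage $k$, first take $l_k$ so large that $\|F_{k-1}(C_k-1)\|\le2^{-k}$ and $|C_k-1|\le8^{-k}$ for $|z|\le R_{k-1}$. Then take $m=m(k)$ far out in a sequence along which $n(m)|x_m|\to\infty$. With $n=n(m)$, set
\[
N_k=\lfloor n/L_k\rfloor,\quad r_k=e^{x_m+1/(2n)},\quad R_k=e^{x_m+1/n},\quad a_k=\frac{2^{-k}}{p_k\|z^m\|},
\]
and let $U_k$ be the annulus $e^{x_m}\le|z|\le R_k$. As $m\to\infty$, this annulus tends to $\T$, while $a_k\to\infty$, $a_k^{1/m}\to1$ and $r_k^{-N_k}\to\infty$. The last limit is where the failure of doubling is used. For large $m$, we have $L_kN_k\ge n/2$, $e^{x_m}>\max\{R_{k-1},1-1/k\}$, and the following.
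\begin{enumerate}[(A)]
\item $D_k$, $Q_k$ and $A_k$ are within $8^{-k}$ of $1$ for $|z|\le R_{k-1}$.
\item On $\T$, $|A_k|\ge24$ and $\max|P_k|<2\min|P_k|$.
\item On $U_k$, $|C_j|\ge3$ for $j\le k$, and $|P_{k-1}D_k|\gtrsim2^{-k}\Omega(|z|)$.
\item $p_k\|(z/r_k)^j\|\le2^{-k}$ for $N_k\le j\le n$, and $p_k\|a_kz^m(z/r_k)^j\|\le e^22^{-k}$ for $0\le j\le n$.
\end{enumerate}
Property (A) follows from the limits above. So does (B), by induction, since $\max_\T|D_kQ_k|/\min_\T|D_kQ_k|\to1$. For (C), the previous instance of (B) gives $|P_{k-1}|\ge p_k/2$ near $\T$, and \eqref{E:box} gives $a_k|z|^m\ge e^{-2}2^{-k}\Omega(|z|)/p_k$, which tends to infinity with $m$. The second half of (D) follows from \eqref{E:box} and $\Omega(r_k)\ge r_k^m/\|z^m\|$. For the first half, fix $J$. By concavity of $j\mapsto\log(r_k^j/\|z^j\|)$,
\[
\frac{r_k^j}{\|z^j\|}\ge\min\Big\{\frac{r_k^J}{\|z^J\|},\,e^{-2}\Omega(r_k)\Big\}\qquad(J\le j\le m+n).
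\]
The right side tends to $1/\|z^J\|$ as $m\to\infty$, and this is as large as we please.

\emph{Step 2: convergence.} By (D), $\|P_k-P_{k-1}\|\le p_k\|D_kQ_k-1\|\lesssim2^{-k}$. Next,
\[
\frac{D_kQ_k}{A_k}-1=\sum_{1\le i<L_k}(z/r_k)^{iN_k}-a_kz^m\sum_{0\le i<L_k}(z/r_k)^{iN_k}.
\]
The terms of each sum are orthogonal, so this has norm $\lesssim\sqrt{L_k}\,2^{-k}/p_k=2^k/p_k$. By (B), $|F_{k-1}C_k|\le p_k6^k24^{1-k}$ on $\overline\D$. Hence $\|F_k-F_{k-1}\|\lesssim2^{-k}$. The infinite products
\[
P=\prod_kD_kQ_k,\qquad A=\prod_kA_k,\qquad C^{(s)}=\prod_{k>s}C_k
\]
converge locally uniformly, and both $P$ and $PC^{(0)}/A$ belong to $\h$. Put $Y=Z(P/A)$ and $Z_s=Y+Z(C^{(s)})$. Then $Z_0$ is a zero set. The closure $M$ of the increasing union of the $I_{Z_s}$ has index one, contains $I_{Z_0}$, and satisfies $Z(M)=Y$. We will show that $M\ne I_Y$.

\emph{Step 3: a bounded functional.} Let $T_k\subset U_k$ be the set of the $N_k$ zeros of $A_k$, and let $T=\bigcup T_k$. For $|z|\le R_k$, the products $\prod_{j>k}D_jQ_j$ and $C^{(s)}$, $s\ge k$, have modulus at least $1/2$. So (C) gives
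\[
|P'(t)|\gtrsim2^{-k}n\,\Omega(r_k)\qquad(t\in T_k).
\]
The disks of radius $r_k/(4n)$ about the points of $T_k$ are disjoint and lie in $U_k$. Apply the sub-mean value inequality to $|z^{-m}f|^2$ on these disks. With \eqref{E:means} and \eqref{E:box}, we obtain
\[
\sum_{t\in T_k}|f(t)|^2\lesssim r_k^{2m}n^2\int_{U_k}|z^{-m}f|^2dA\lesssim\frac{n\,r_k^{2m}}{\|z^m\|^2}\|f\|^2\le n\,\Omega(r_k)^2\|f\|^2.
\]
Therefore $\sum_{t\in T_k}|f(t)/P'(t)|\lesssim2^k(N_k/n)^{1/2}\|f\|\le2^{-k}\|f\|$. So the series
\[
\Lambda(f)=\sum_{t\in T}\frac{f(t)}{P'(t)}
\]
converges absolutely and defines a bounded functional on $\h$. For $t_0\in T$, the function $P/(z-t_0)$ lies in $I_Y$, and $\Lambda$ takes the value $1$ on it.

\emph{Step 4: $\Lambda$ annihilates $M$.} Let $f\in I_{Z_{s_0}}$ and $s\ge s_0$. The function $f/(PC^{(s)})$ has at most simple poles, all in $T$. On $|z|=R_k$ we have $|Q_k|\ge e^{1/4}-1$, so (C) gives $|PC^{(s)}|\gtrsim2^{-k}3^{k-s}\Omega(R_k)$ for $k>s$. By \eqref{E:means}, the integral of $f/(PC^{(s)})$ over this circle tends to zero as $k\to\infty$. The residue theorem yields
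\[
\sum_{t\in T}\frac{f(t)}{P'(t)C^{(s)}(t)}=0.
\]
By (C) and the bound on the tails, $|C^{(s)}|\ge1/2$ on $T$ for every $s$. Also $C^{(s)}\to1$ pointwise as $s\to\infty$. Dominated convergence gives $\Lambda(f)=0$. Thus $M\ne I_Y$, and (iii) fails.

\emph{Step 5: an inner function.} Put $Y_j=Y+j\{0\}$. The space $M$ is the orthogonal sum of the lines $z^jM\ominus z^{j+1}M$, and $I_Y$ is the orthogonal sum of the lines $\C\Sh_{Y_j}$. So for some $j$ there is $B\in z^jM\ominus z^{j+1}M$ that is not a multiple of $\Sh_{Y_j}$. This $B$ is inner and belongs to $\K_{Z_s+j\{0\}}$ for every $s$. Its nodes with respect to $Z_0+j\{0\}$ therefore lie in $Y_j\subset Z(B)$. By Lemma \ref{L:enlarge}, it is not a multiple of the Shapiro--Shields function of its nodes. Thus (iv) fails.
\end{proof}

\section{Singular Factors}

When the conditions of Theorem \ref{T:main}(2) fail, one might still hope that every inner function in $\K_Z$ is the Shapiro--Shields function of some other set. This too is false.

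\begin{theorem}\label{T:singular}
In the unweighted Bergman space, there are a zero set $Z$ and an inner function $B$ in the closed span of $\{k_a:a\in Z\}$ such that $B$ is not a multiple of $\Sh_Y$ for any zero set $Y$.
\end{theorem}

We build $B$ with a large singular factor, by an exhaustion modeled on Aleksandrov's construction of inner functions in the ball \cite{Alek}. We work in the upper half-plane, with $z=x+iy$. A conformal map taking $0$ to $i$ induces a unitary map between the two Bergman spaces, and the kernels become multiples of $(z-\bar a)^{-2}$. Put $\mathsf P_y(x)=y/(\pi(x^2+y^2))$, $p=\mathsf P_1$, and
\[
\bal(f,g)(s)=\int\mathsf P_y(s-x)f(z)\overline{g(z)}\,dA(z),\qquad\bal(f)=\bal(f,f).
\]
Then $\int_\R\bal(f)=\|f\|^2$. If $\bal(B)=p$, then $\int\psi|B|^2dA=\psi(i)$ for all $\psi\in H^\infty$, so $B$ is inner.

Let $\mathcal F$ be the class of analytic $f$ with $|f(z)|\le C|z+i|^{-2}$. These correspond to bounded functions on $\D$, and $\bal(f,g)/p$ corresponds to
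\[
\int_\D\frac{1-|z|^2}{|\zeta-z|^2}f\bar g\,dA.
\]
The kernel here has integral $\pi(1-r^2)$ over $r<|z|<1$. Splitting the integral at $|z|=r$, and using the Cauchy--Schwarz inequality on the outer part, we obtain two facts for $f\in\mathcal F$.
\begin{enumerate}[(F1)]
\item $\bal(f)/p$ is continuous on $\R\cup\{\infty\}$.
\item If $g_t\to0$ locally uniformly and $\bal(g_t)\le p$, then $\bal(f,g_t)/p\to0$ uniformly.
\end{enumerate}
Let $\delta=10^{-3}$, and for $t>0$ let $X_t=\{t(2\pi k+i\log2):k\in\mathbb Z\}$.

\begin{lemma}\label{L:block}
Let $\tau>0$, and let $\rho/p$ be continuous on $\R\cup\{\infty\}$ with values in $(0,1]$. For all small $t>0$ there is $g_t\in\mathcal F$, in the closed span of the kernels at $X_t$, such that
\[
\bal(g_t)\le\rho/2,\qquad\|g_t\|^2\ge\delta\int\rho,\qquad\|e^{-i\tau z}g_t\|^2\le\int\rho.
\]
Moreover, $g_t\to0$ locally uniformly as $t\to0$.
\end{lemma}

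\begin{proof}
Choose $\phi(z)=\int\hat\phi(\xi)e^{i\xi z}d\xi$, with $\hat\phi\in C_c^\infty(-\sigma,0)$ for some $\sigma>0$, such that $|\phi|^2\le\rho$ on $\R$ and $\int_\R|\phi|^2\ge\frac12\int\rho$. To do so, take a test function $0\le v\le0.9\sqrt\rho$ with $\int v^2>\frac12\int\rho$, approximate it in the Schwartz topology by a band-limited function, and shift the spectrum. Integration by parts gives
\begin{equation}\label{E:PW}
|\phi(z)|+|\phi'(z)|\le Ce^{\sigma y}|z+i|^{-2}\qquad(y\ge0).
\end{equation}
For $t<1/\sigma$, put $q=e^{iz/t}$, $G=\phi q/(2-q)$, and
\begin{equation}\label{E:block}
3g_t=t^{1/2}G'=t^{-1/2}\frac{2iq}{(2-q)^2}\,\phi+t^{1/2}\frac{q}{2-q}\,\phi'.
\end{equation}
Since $|q|=e^{-y/t}$, we have $g_t\in\mathcal F$, and $g_t\to0$ locally uniformly.

Expanding in powers of $q$ gives $G(z)=\int_0^\infty\hat G(\xi)e^{i\xi z}d\xi$, where $\hat G(\xi)=\sum_{j\ge1}2^{-j}\hat\phi(\xi-j/t)$. On $(0,\infty)$, the function $2^{t\xi}\hat G(\xi)$ agrees with the $1/t$-periodization of $2^{t\xi}\hat\phi(\xi)$. It therefore has an absolutely convergent Fourier series. Integrating term by term gives $G=\sum_{a\in X_t}c_a/(z-\bar a)$ with $\sum|c_a|<\infty$. So $g_t$ is a norm convergent series of kernels at $X_t$.

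By \eqref{E:PW}, \eqref{E:block} and $|2-q|\ge1$,
\[
9|g_t(z)|^2\le t^{-1}e^{-2y/t}\big(8\rho(x)+C(y+t^2)e^{2\sigma y}p(x)\big).
\]
We have $\mathsf P_y*\rho\le\mathsf P_y*p=\mathsf P_{1+y}\le(1+y)p$. Also, $(\mathsf P_y*\rho-\rho)/p\to0$ uniformly as $y\to0$. Indeed, this is clear for $p$ and for continuous functions of compact support, and it follows for $\rho$ by approximation. Integrating in $y$ gives $9\bal(g_t)\le(4+o(1))\rho$ uniformly on $\R$, which is the first bound.

The last term of \eqref{E:block} has norm $O(t)$, even after multiplication by $e^{-i\tau z}$. In the other term, $4/81\le4/|2-q|^4\le4$. Moreover, for any fixed real $\theta$,
\[
\int t^{-1}e^{-2y/t+2\theta y}|\phi|^2dA\longrightarrow\frac12\int_\R|\phi|^2\qquad(t\to0).
\]
Taking $\theta=0$ and $\theta=\tau$ gives $\liminf\|g_t\|^2\ge\frac1{729}\int\rho$ and $\limsup\|e^{-i\tau z}g_t\|^2\le\frac29\int\rho$.
\end{proof}

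\begin{proof}[Proof of Theorem \ref{T:singular}]
Put $C_0=\sum_{n\ge0}(1-\delta/2)^{n/2}$ and fix $\tau>\log C_0$. Start with $B_0=0$. Suppose that $B_n\in\mathcal F$ has been chosen, and that $\rho_n=p-\bal(B_n)$ satisfies the hypothesis of Lemma \ref{L:block}. Apply the lemma to $\rho_n$. By (F2), we may take $t=t_n$ so small that $2|\bal(B_n,g_t)|\le\delta\rho_n/2$. Put $B_{n+1}=B_n+g_t$. Then
\[
\rho_{n+1}\ge\rho_n/4,\qquad\int\rho_{n+1}\le(1-\delta/2)\int\rho_n,
\]
and by (F1) the induction continues. Since $\|B_{n+1}-B_n\|^2\le\int\rho_n\le(1-\delta/2)^n$, the sequence $B_n$ converges in norm to some $B$. We have $\bal(B_n)\to\bal(B)$ in $L^1(\R)$, so $\bal(B)=p$. Thus $B$ is inner, $\|B\|=1$, and $B$ lies in the closed span of the kernels at $Z=\bigcup_nX_{t_n}$.

If the $t_n$ decrease fast enough, then
\[
(z+i)^{-2}\prod_n\big(1-2e^{iz/t_n}\big)
\]
converges in norm, because $\|(z+i)^{-2}e^{iz/t}\|\to0$ as $t\to0$. Its limit is nonzero and vanishes on $Z$. So $Z$ is a zero set.

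Finally, $\tilde B=e^{-i\tau z}B$ has the same zeros as $B$, and $\|\tilde B\|\le C_0<e^\tau\|B\|$. Its first nonzero derivative at $i$ is $e^\tau$ times that of $B$. So $B$ does not have the extremal property of $\Sh_Y$ for any $Y\subset Z(B)$.
\end{proof}

We end with what is not proved here. Condition (d) of Theorem \ref{T:main} is exact but analytic, and Corollary \ref{C:geometric} translates it into geometry only in part. For a radial weight that is not doubling, we do not determine which individual zero sets satisfy condition (a). Lastly, the finite theorem of Felder and Le also covers the Dirichlet space and other spaces that are not of the form $A^2(\mu)$. Our method does not reach these, because Step 2 in the proof of Theorem \ref{T:synthesis} deduces membership in $\h$ from a pointwise bound.

\end{document}
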